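# The worst case of $Q$-dependent slowing-down in Sweeny dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng, Elçi, Deng and Hu found numerically that the Sweeny algorithm for the critical square-lattice random-cluster model slows down as $Q^{-\zeta}$ when $Q\to0$, with $\zeta\simeq1/2$. We prove that this is the worst that can happen. On every finite graph, for every $0<Q\le1$ and for arbitrary positive bond weights, no observable has an integrated autocorrelation time above $Q^{-1/2}$ sweeps. The heat-bath version equilibrates from any initial state in the same time, up to two logarithmic factors that do not involve the weights. For equal weights we obtain the exact worst case over all graphs, and on the square lattice we prove $\zeta=1/2$, uniformly in the lattice size. We also show that the improved Sweeny-Kawasaki method has autocorrelation times of at most eight sweeps on every graph, and that a rejection-free single-bond algorithm needs at most one sweep at bond weight $\sqrt Q$.

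## I. Introduction

The $Q$-state Potts model [1] on a finite graph $G=(V,E)$, with couplings $J_e>0$, is equivalent to the random-cluster model [2] with bond weights $v_e=e^{J_e}-1$. In the latter, a set $A\subseteq E$ of occupied bonds has probability

$$\pi(A)=\frac1Z\,Q^{k(A)}\prod_{e\in A}v_e ,\tag{1}$$

where $k(A)$ counts the clusters. This makes sense for any real $Q>0$. Throughout, $0<Q\le1$, multiple bonds are allowed, and $m=|E|\ge1$.

The Sweeny algorithm [3,4] samples Eq. (1) by updating one bond per "hit", and $m$ hits make a sweep. For a nonconstant observable $\mathcal O$, the mean $\widehat{\mathcal O}$ of $M$ successive equilibrium measurements defines the integrated autocorrelation time

$$\tau_{{\rm int},\mathcal O}=\lim_{M\to\infty}\frac{M\,{\rm var}(\widehat{\mathcal O})}{2\,{\rm var}(\mathcal O)} .$$

For a reversible transition matrix $P$, let $\mathcal E(\mathcal O)=\langle\mathcal O(1-P)\mathcal O\rangle$ be the Dirichlet form, and let $\tau_*=\max_{\mathcal O}{\rm var}(\mathcal O)/\mathcal E(\mathcal O)$ be the inverse spectral gap. The quantity $\tau_{{\rm int},\mathcal O}+1/2$ is a weighted mean of $1/(1-\lambda)$ over the eigenvalues $\lambda<1$ of $P$. Jensen's inequality therefore gives

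$$\frac{{\rm var}(\mathcal O)}{\mathcal E(\mathcal O)}\le\tau_{{\rm int},\mathcal O}+\frac12\le\tau_* .\tag{2}$$

If $P$ has no negative eigenvalues, $\tau_*$ also bounds the exponential autocorrelation time.

Peng, Elçi, Deng and Hu [5] simulated the square lattice at $v=\sqrt Q$. They measured the number $\mathcal N_{\rm HF}$ of *half faces*, which are unit squares whose occupied bonds are exactly two opposite sides. Its autocorrelation time grew roughly as $Q^{-1/2}$ sweeps. They designed an improved Sweeny-Kawasaki method that removes this growth, and asserted that its autocorrelation time is $O(1)$ sweeps for any quantity. These conclusions rest on simulations and on estimates of acceptance probabilities. Whether some other quantity suffers a more severe slowing-down was left open.

Rigorous work for $Q<1$ has largely relied on log-concave polynomials [6,7]. Chen, Guo, Zhang and Zou [8] obtained a nearly linear-time sampler from a chain with auxiliary variables, at a cost proportional to $1+1/v_{\min}$. For the single-bond heat-bath dynamics itself, the best result we know is that of Chen, Chen, Chen, Yin and Zhang [9]. Applied to Eq. (1) or to its dual, it gives equilibration in $O(\kappa\ln\ln\pi_{\min}^{-1})$ sweeps, with

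$$\kappa=1+\min\{v_{\max}/Q,\ 1/v_{\min}\}.\tag{3}$$

For equal weights $v=\sqrt Q$, this is already an upper bound with exponent $1/2$. However, one bond of weight $Q$ and one of weight $1$ raise $\kappa$ above $1/Q$, and $\kappa$ is unbounded as the weights spread further.

In this article we remove the dependence on the weights, and obtain the optimal dependence on $Q$. For every graph and all $v_e>0$, both the Metropolis and the heat-bath Sweeny algorithms satisfy

$$\tau_*/m\le Q^{-1/2}.\tag{4}$$

This is optimal to within a factor of two for every $Q$. Moreover, from any initial configuration, the heat-bath algorithm is within total-variation distance $2^{-n}$ of equilibrium after $nM_0$ hits, where

$$M_0=\big\lceil 528\,Q^{-1/2}\,m\ln(2m)\ln(2m/Q)\big\rceil .\tag{5}$$

For equal weights we determine the exact worst case of $\tau_*$. We then prove the two main assertions of Ref. [5]: the half-face exponent is exactly $1/2$, and the improved Sweeny-Kawasaki method has $\tau_{{\rm int},\mathcal O}\le8m$. The second statement holds for every observable, graph, $Q$ and $v$.

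Our starting point is the discrete Bochner method of Boudou, Caputo, Dai Pra and Posta [10], which has recently been applied to problems of the kind treated in Ref. [9] (see Refs. [11–13]). The closest work is that of Chen and Liu [14], who use it for softened intersections of two matroids. Our Eq. (10) is an identity of the same type. What we add is to split the single weight $Q^{k(A)}$ into two such factors, with a separate clock for each bond, and to iterate the identity to all orders. The splitting gives Eq. (4) and the iteration gives Eq. (5).

Section II bounds the autocorrelation times of the Sweeny algorithm, and Sec. III treats equilibration. Section IV analyzes the Sweeny-Kawasaki method and a rejection-free alternative. We conclude in Sec. V.

## II. Sweeny algorithm and the limit of $Q$-dependent slowing-down

We use the four bond types of Ref. [5]. An occupied bond is a *bridge* (BR) if deleting it splits a cluster, and a *backbone* bond (BB) otherwise. An empty bond is an *external-perimeter* bond (EP) if it joins two different clusters, and an *internal-perimeter* bond (IP) otherwise. A hit selects a bond uniformly and flips it with the probability in Table I.

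**Table I.** Flip probabilities, and auxiliary rates depending on a parameter $u\in[Q,1]$.

| Type | Metropolis | Heat bath | Rate $r_e$ |
|---|---|---|---|
| BR | $\min\{1,Q/v_e\}$ | $Q/(Q+v_e)$ | $u/(u+v_e)$ |
| IP | $\min\{1,v_e\}$ | $v_e/(1+v_e)$ | $v_e/(u+v_e)$ |
| EP | $\min\{1,v_e/Q\}$ | $v_e/(Q+v_e)$ | $(u/Q)\,v_e/(u+v_e)$ |
| BB | $\min\{1,1/v_e\}$ | $1/(1+v_e)$ | $1/(u+v_e)$ |

Let $\nabla_e\mathcal O$ be the change of $\mathcal O$ when $e$ is flipped. Write $a_e$ and $b_e$ for the flip probabilities of a bridge and of an internal-perimeter bond. Every flip is either of one of these two kinds or the reverse of one. By detailed balance, the Dirichlet form is

$$\mathcal E_{\rm Sw}(\mathcal O)=\frac1m\Big\langle\sum_{e\in{\rm BR}}a_e(\nabla_e\mathcal O)^2+\sum_{e\in{\rm IP}}b_e(\nabla_e\mathcal O)^2\Big\rangle .\tag{6}$$

We show below that, for every $u\in[Q,1]$,

$${\rm var}(\mathcal O)\le\Big\langle\sum_{e\in{\rm BR}}\frac{u\,(\nabla_e\mathcal O)^2}{u+v_e}+\sum_{e\in{\rm IP}}\frac{v_e(\nabla_e\mathcal O)^2}{u+v_e}\Big\rangle .\tag{7}$$

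For arbitrary weights, take $u=\sqrt Q$. Then

$$\frac{Q}{Q+v_e}\ge\sqrt Q\,\frac{u}{u+v_e},\qquad \frac{v_e}{1+v_e}\ge\sqrt Q\,\frac{v_e}{u+v_e}.$$

The Metropolis probabilities are larger than the heat-bath ones, so Eq. (4) follows for both algorithms. The endpoints $u=1$ and $u=Q$, which correspond to the one-sided dynamics behind Eq. (3), would give only $\tau_*/m\le1/Q$.

For equal weights, take $u=va/b$. This is $\min\{v,Q\}/\min\{v,1\}$ for Metropolis updates and $Q(1+v)/(Q+v)$ for heat-bath updates, and both values lie in $[Q,1]$. Since $u/(u+v)=a/(a+b)$, we obtain

$$\tau_*/m\le\frac1{a+b}.\tag{8}$$

Equation (8) is the exact worst case for all $Q$, $v$ and $m\ge2$. Indeed, attach a new site to any graph by two parallel bonds $e,f$. Then $\mathbf 1_{e\in A}-\mathbf 1_{f\in A}$ is an eigenfunction with eigenvalue $1-(a+b)/m$. At $v=\sqrt Q$ this gives $\tau_*/m=1/(2\sqrt Q)$ for Metropolis updates and $(1+\sqrt Q)/(2\sqrt Q)$ for heat-bath updates. Thus Eq. (4) cannot be improved by more than a factor of two.

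Half faces attain the same order. Consider Metropolis updates on the $L\times L$ square lattice, with $L\ge4$, open or periodic boundaries in each direction, and $Q\le v\le1$. One flip changes $\mathcal N_{\rm HF}$ by at most $2$, so $\mathcal E_{\rm Sw}(\mathcal N_{\rm HF})\le4(v+Q/v)$. The Appendix proves ${\rm var}(\mathcal N_{\rm HF})\ge4cm$ with an absolute constant $c>0$. Equations (2) and (8) then give

$$\frac{c}{v+Q/v}\le\frac{\tau_{{\rm int},\mathcal N_{\rm HF}}+1/2}{m}\le\frac1{v+Q/v}.$$

Along $v=Q^\sigma$ with $0<\sigma<1$, the exponent is therefore $\zeta=\min\{\sigma,1-\sigma\}$, uniformly in $L$. In particular, $\zeta=1/2$ at $v=\sqrt Q$.

It remains to derive Eq. (7). We do so for a family of weights that will be needed in Sec. III. For $S\subseteq E$ and $A\subseteq E\setminus S$, put

$$W_S(A)=\frac1Z\,u^{k(A)}\Big(\frac Qu\Big)^{k(A\cup S)}\prod_{e\in A}v_e\prod_{e\in S}\frac{v_e}{u+v_e},$$

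so that $W_\emptyset=\pi$. Define the rate of flipping $e\notin S$ by

$$W_S(A)\,r_e(A)=W_{S\cup e}(A\setminus e).\tag{9}$$

The right side is the same before and after the flip, so detailed balance holds. Explicitly:

- An empty bond has rate $v_e/(u+v_e)$, multiplied by $u/Q$ if it joins two different clusters of $A\cup S$.
- An occupied bond has rate $1/(u+v_e)$, multiplied by $u$ if it is a bridge of $A$.

For $S=\emptyset$ these are the rates in Table I.

For a function $F(A)$, let $\|F\|^2=\sum_AW_S(A)F(A)^2$ and $\Delta F=-\sum_{e\notin S}r_e\nabla_eF$. Let $DF$ be the family of functions $F(A\cup e)-F(A)$ indexed by $e\notin S$, where the member $e$ is defined for $A\subseteq E\setminus(S\cup e)$ and carries the weight $W_{S\cup e}$. Operators act on a family member by member, and squared norms are added. By Eq. (9), $\sum_AW_SF\,\Delta F=\|DF\|^2$. For $S=\emptyset$, this is the right side of Eq. (7).

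Two kinds of classes describe how the bonds interact. A *parallel class* consists of all empty bonds joining a given pair of distinct clusters of $A\cup S$. A *series class* is a maximal set of backbone bonds of $A$ that lie on exactly the same cycles of $A$. For backbone bonds $e\ne f$, deleting $e$ turns $f$ into a bridge if and only if $k(A\setminus\{e,f\})=k(A)+1$. This condition is symmetric in $e$ and $f$, so it holds precisely when they belong to one series class.

With $X_C=\sum_{e\in C}r_e\nabla_eF$, the basic identity is

$$\|\Delta F\|^2=\|DF\|^2+\|D^2F\|^2+\sum_AW_S(A)\Big[\Big(1-\frac Qu\Big)\sum_{C\ {\rm parallel}}X_C^2+(1-u)\sum_{C\ {\rm series}}X_C^2\Big].\tag{10}$$

To prove it, set $\theta_{ef}=Q/u$ if $e$ and $f$ lie in one parallel class, $\theta_{ef}=u$ if they lie in one series class, and $\theta_{ef}=1$ otherwise. The case $e=f$ is included. In

$$\|\Delta F\|^2=\sum_AW_S(A)\sum_{e,f}r_er_f\,\nabla_eF\,\nabla_fF ,$$

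insert $1=(1-\theta_{ef})+\theta_{ef}$. The part with $1-\theta_{ef}$ is the last sum in Eq. (10).

Next consider the part with $\theta_{ef}$ and $e\ne f$. Passing from $(S,A)$ to $(S\cup e,A\setminus e)$ multiplies the rate of $f$ by exactly $\theta_{ef}$, as the explicit rates show. Two applications of Eq. (9) give

$$W_S(A)\,r_er_f\,\theta_{ef}=W_{S\cup\{e,f\}}(A\setminus\{e,f\}),$$

which does not depend on the states of $e$ and $f$. Summed over their four joint states, $\nabla_eF\,\nabla_fF$ gives $(F_{11}-F_{10}-F_{01}+F_{00})^2$, where the subscripts are the occupations of $e$ and $f$. Summing over ordered pairs yields $\|D^2F\|^2$.

Finally take $e=f$. The product $r_e\theta_{ee}$ equals $v_e/(u+v_e)$ whenever $e$ is empty, and $u/(u+v_e)$ whenever it is occupied. These two values add to $1$, so by Eq. (9) the diagonal terms give $\|DF\|^2$. This proves Eq. (10).

For $Q\le u\le1$, all terms on the right of Eq. (10) are nonnegative. Hence every eigenvalue of $\Delta$ satisfies $\lambda^2\ge\lambda$. All rates are positive, so only the constants have eigenvalue zero, and all other eigenvalues are at least $1$. The case $S=\emptyset$ is Eq. (7).

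## III. Equilibration from an arbitrary configuration

The spectral gap alone gives equilibration in $O(\tau_*\ln\pi_{\min}^{-1})$ hits, which loses a factor of the volume. To obtain Eq. (5), we use the term $\|D^2F\|^2$ in Eq. (10) to show that sharply peaked densities decay much faster than the slowest mode. This leads to a super-Poincaré inequality in the sense of Wang [15], which we integrate as in the spectral-profile method [16]. Iterated gradients were studied by Ledoux [17]. A related near-linear bound, for measures with a determinantal structure, was proved by Anari [18].

Set $u=\sqrt Q$ and $\Lambda=(2m/Q)^{16}$. We first assume

$$Q/\Lambda\le v_e\le\Lambda\quad\text{for all }e,\tag{11}$$

and remove this assumption at the end. Write $\|F\|_1=\sum_AW_S|F|$, summed over the members if $F$ is a family. We claim that, for $S=\emptyset$ and $1\le n\le m$,

$$\|F\|^2\le\frac1n\|DF\|^2+\frac{\Lambda^{9n}}8\|F\|_1^2 .\tag{12}$$

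Let $\Pi$ replace each member of a family by its weighted mean. Starting from $F_0=F$, define

$$F_{j+1}=D\Delta^{-1/2}(1-\Pi)F_j .$$

The members of $F_j$ are indexed by ordered $j$-tuples of distinct bonds. Each carries the weight $W_S$, where $S$ is the set of entries of its tuple. By construction,

$$\|F_{j+1}\|^2=\|F_j\|^2-\|\Pi F_j\|^2 .$$

Applying Eq. (10) to each member of $\Delta^{-1/2}(1-\Pi)F_j$ gives

$$\|DF_j\|^2\ge\|F_{j+1}\|^2+\|DF_{j+1}\|^2 .$$

Summing over $j<n$, and using that $\|F_j\|$ is nonincreasing, we get $\|DF\|^2\ge n\|F_n\|^2$. Therefore

$$\|F\|^2\le\frac1n\|DF\|^2+\sum_{j=0}^{n-1}\|\Pi F_j\|^2 .\tag{13}$$

Crude estimates suffice for the last sum. Under Eq. (11), all rates for all $S$ lie in $[Q/(2\Lambda),1/Q]\subseteq[\Lambda^{-2},\Lambda]$. This has three consequences.

First, let $Z_S=\sum_AW_S(A)$. Summing Eq. (9) over $A$ gives $2Z_{S\cup e}=\sum_AW_Sr_e\ge\Lambda^{-2}Z_S$. Since $Z_\emptyset=1$, we have $Z_S\ge\Lambda^{-3|S|}$. A single member $H$ has $\|\Pi H\|^2=(\sum_AW_SH)^2/Z_S$, so

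$$\|\Pi F_j\|^2\le\Lambda^{3j}\|F_j\|_1^2 .$$

Second, Eq. (9) and the triangle inequality give

$$\|DH\|_1\le\sum_AW_S|H|\sum_er_e\le\frac mQ\|H\|_1\le\Lambda\|H\|_1 .$$

Third, a flip changes $W_S$ by a factor of at most $\Lambda^3$, so $W_S(A)/Z_S\ge(2\Lambda^3)^{-m}\ge\Lambda^{-4m}$. Apply the unit gap of $\Delta$ and the Cauchy-Schwarz inequality to point masses. This shows that the operator norm of $e^{-t\Delta}-\Pi$ for $\|\cdot\|_1$ is at most

$$\min\{2,\Lambda^{2m}e^{-t}\}\le\min\{2,e^{\Lambda^2-t}\}.$$

In the representation

$$\Delta^{-1/2}(1-\Pi)=\frac1{\Gamma(1/2)}\int_0^\infty t^{-1/2}\big(e^{-t\Delta}-\Pi\big)\,dt ,$$

split the integral at $t=\Lambda^2$. The norm of this operator is then at most $4\Lambda+1\le\Lambda^2$.

The last two estimates give $\|F_j\|_1\le\Lambda^{3j}\|F\|_1$, and the first then gives $\|\Pi F_j\|^2\le\Lambda^{9j}\|F\|_1^2$. Summing this geometric series in Eq. (13) proves Eq. (12).

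Now let $1+h_t$ be the density with respect to $\pi$ after $t$ heat-bath hits, and put $y_t=\|h_t\|^2$. Then $\|h_t\|_1\le2$ and $y_0\le\Lambda^{9m}$. The heat-bath matrix is an average of orthogonal projections, so $0\le P\le1$. Together with the comparison of rates in Sec. II, this gives

$$y_t-y_{t+1}\ge\mathcal E_{\rm Sw}(h_t)\ge\frac{\sqrt Q}{m}\|Dh_t\|^2 .$$

While $y_t\ge\Lambda^{9n}$, Eq. (12) gives $\|Dh_t\|^2\ge ny_t/2$. Hence $y_t$ falls from $\Lambda^{9(n+1)}$ to $\Lambda^{9n}$ within $1+18m\ln\Lambda/(n\sqrt Q)$ hits. By Eq. (7), it falls from $\Lambda^9$ to $1/16$ within $1+10m\ln\Lambda/\sqrt Q$ further hits. Since $\sum_{n<m}1/n\le\ln(2m)$, the total is at most

$$m+\frac{m\ln\Lambda}{\sqrt Q}\,[18\ln(2m)+10]\le\frac{33\,m\ln(2m)\ln\Lambda}{\sqrt Q}\le M_0 .$$

After $M_0$ hits, the total-variation distance from equilibrium is thus at most $\sqrt{y_{M_0}}/2\le1/8$.

For general weights, replace each $v_e$ by the nearest point of the interval in Eq. (11). If $v_e<Q/\Lambda$, the old and new heat-bath occupation probabilities are both at most $1/\Lambda$. If $v_e>\Lambda$, both are at least $1-1/\Lambda$. The original and modified chains can therefore be coupled to agree for $M_0$ hits, except with probability at most $M_0/\Lambda$. With $x=2m/Q\ge2$, we have $M_0\le264x^2+1\le x^{16}/8$, so this probability is at most $1/8$.

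It follows that the laws of the original chain from any two initial states differ by at most $4\times1/8=1/2$ after $M_0$ hits. This worst-case distance is submultiplicative in time, and it bounds the distance from equilibrium [19]. The statement containing Eq. (5) follows.

## IV. The improved Sweeny-Kawasaki method and a rejection-free alternative

The method of Ref. [5] is defined for equal weights $v$. Each step consists of the following two hits.

The *improved Sweeny* hit, with matrix $P_{\rm IS}$, chooses one of the four bond types uniformly. It then chooses a uniform bond of that type, if there is one, and applies the Metropolis-Hastings rule. The probability of a flip $A\to A'$ is

$$\frac14\min\Big\{\frac1n,\ \frac{\pi(A')}{\pi(A)\,n'}\Big\},$$

where $n$ and $n'$ count the bonds of the same type as the flipped bond in $A$ and in $A'$. Since $n,n'\le m$, we have $\mathcal E_{\rm IS}\ge\mathcal E_{\rm Sw}/4$. Here and below, $\mathcal E_{\rm Sw}$ is the Metropolis form.

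The *improved Kawasaki* hit, with matrix $K$, deletes a uniform occupied bond, if there is one. It then occupies a uniform external-perimeter bond if the deleted bond was a bridge, and a uniform internal-perimeter bond otherwise. This resamples the configuration given the intermediate state and the type. Hence $0\le K\le1$, and $\mathcal E_K$ is the mean conditional variance.

We first prove

$${\rm var}(\mathcal O)\le m\,[\mathcal E_{\rm Sw}(\mathcal O)+\mathcal E_K(\mathcal O)].\tag{14}$$

For $v<Q$ we have $a=1$, and Eq. (8) suffices. Suppose then that $v\ge Q$.

Let $\mu(A)$ be the mean of $\nabla_e\mathcal O$ over the $\mathcal N_{\rm EP}$ external-perimeter bonds of $A$, with $\mu=0$ if there are none. Put $z_e=\nabla_e\mathcal O-\mu$. Keeping only the bridge moves in $\mathcal E_K$, and writing $A$ for the intermediate state, we get

$$\mathcal E_K(\mathcal O)\ge\sum_A\sum_{e\in{\rm EP}}\frac{\pi(A\cup e)}{|A|+1}\,z_e^2\ge\frac{v}{Qm}\Big\langle\sum_{\rm EP}z_e^2\Big\rangle .\tag{15}$$

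Now take $u=1$ and $p=v/(1+v)$, so that $r_e=p$ on IP bonds and $r_e=p/Q$ on EP bonds. Solve $\Delta F=\mathcal O-\langle\mathcal O\rangle$. Then ${\rm var}(\mathcal O)=\langle\sum_{e\notin A}r_e\nabla_e\mathcal O\,\nabla_eF\rangle$, which we write as

$${\rm var}(\mathcal O)=\Big\langle p\sum_{\rm IP}\nabla_e\mathcal O\,\nabla_eF+\frac pQ\sum_{\rm EP}(z_e+Q\mu)\nabla_eF+(1-Q)\,\mu\sum_{C\ {\rm parallel}}X_C\Big\rangle .$$

By Eq. (10),

$$\|DF\|^2+(1-Q)\Big\langle\sum_{C\ {\rm parallel}}X_C^2\Big\rangle\le{\rm var}(\mathcal O).$$

There are at most $\mathcal N_{\rm EP}$ parallel classes, and $\sum_{\rm EP}z_e=0$. The Cauchy-Schwarz inequality therefore gives

$${\rm var}(\mathcal O)\le\Big\langle p\sum_{\rm IP}(\nabla_e\mathcal O)^2+(pQ+1-Q)\,\mathcal N_{\rm EP}\,\mu^2+\frac pQ\sum_{\rm EP}z_e^2\Big\rangle .$$

We have $p\le\min\{1,v\}$ and $\mathcal N_{\rm EP}\mu^2\le\sum_{\rm EP}(\nabla_e\mathcal O)^2$, and Metropolis flips of EP bonds are always accepted. The first two terms thus contribute at most $m\mathcal E_{\rm Sw}$. The third contributes at most $m\mathcal E_K$ by Eq. (15). This proves Eq. (14).

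If the two hits are chosen at random with equal probabilities, Eq. (14) gives $\tau_*\le8m$ at once. The alternating chain $P=P_{\rm IS}K$ need not be reversible, and requires one more argument. For $\langle\mathcal O\rangle=0$, put

$$h=\tfrac12(1+K)\mathcal O,\qquad d=\tfrac12(1-K)\mathcal O,\qquad J=2\langle hd\rangle=\tfrac12\langle\mathcal O(1-K^2)\mathcal O\rangle .$$

Then ${\rm var}(\mathcal O)=\langle h^2\rangle+\langle d^2\rangle+J$ and $\langle\mathcal OP\mathcal O\rangle=\langle hP_{\rm IS}h\rangle-\langle dP_{\rm IS}d\rangle$. Since $P_{\rm IS}\ge-1$,

$$\langle\mathcal O(1-P)\mathcal O\rangle\ge\mathcal E_{\rm IS}(h)+J .$$

Moreover, $0\le K\le1$ implies $\mathcal E_K(h)\le J$ and $\langle d^2\rangle\le J/2$. Applying Eq. (14) to $h$, we find

$${\rm var}(\mathcal O)\le4m\,\mathcal E_{\rm IS}(h)+\big(m+\tfrac32\big)J\le4m\,\langle\mathcal O(1-P)\mathcal O\rangle .$$

Hence $(1-P)^{-1}$ has norm at most $4m$ on functions of mean zero. With one measurement per step, the autocorrelation time in steps is $\langle\mathcal O(1-P)^{-1}\mathcal O\rangle/{\rm var}(\mathcal O)-1/2\le4m$. In hits,

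$$\tau_{{\rm int},\mathcal O}\le8m\tag{16}$$

for every observable, graph, $Q\le1$ and $v$. The opposite order of the two hits gives the same quadratic form, and hence the same bound.

Equation (7) also shows that exchange moves can be avoided if the measurements are weighted. Algorithm 1 is the rejection-free scheme of Bortz, Kalos and Lebowitz [20], applied to our rates.

> **Algorithm 1: Rejection-free Sweeny algorithm**
>
> 1. Take the rates $r_e(A)$ of Table I with $u=\sqrt Q$, and let $R(A)=\sum_er_e(A)$.
> 2. Record the measurements on $A$ with weight $1/R(A)$.
> 3. Choose a bond $e$ with probability $r_e(A)/R(A)$ and flip it.

At $v=\sqrt Q$, this needs only the four bond lists already used in Ref. [5]. Each EP or BB bond is chosen $Q^{-1/2}$ times as readily as each BR or IP bond.

The transition matrix is $1-R^{-1}\Delta$, which is reversible for $\tilde\pi=\pi R/\langle R\rangle$. Take $\langle\mathcal O\rangle=0$. The time average of $1/R$ converges to $1/\langle R\rangle$, so the weighted mean of $\mathcal O$ obeys the same central limit theorem as the plain mean of $g=\langle R\rangle\mathcal O/R$. The Poisson equation $R^{-1}\Delta\phi=g$ is solved by $\phi=\langle R\rangle\Delta^{-1}\mathcal O$. The limiting variance is therefore

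$$\sigma^2=2\langle g\phi\rangle_{\tilde\pi}-\langle g^2\rangle_{\tilde\pi}\le2\langle R\rangle\langle\mathcal O\Delta^{-1}\mathcal O\rangle\le2\langle R\rangle\,{\rm var}(\mathcal O).$$

The effective autocorrelation time $\sigma^2/[2\,{\rm var}(\mathcal O)]$ is thus at most $\langle R\rangle$ flips. By detailed balance,

$$\langle R\rangle=2\Big\langle\sum_{\rm BR}\frac{u}{u+v_e}+\sum_{\rm IP}\frac{v_e}{u+v_e}\Big\rangle .$$

This is at most two sweeps for arbitrary weights, and at most one sweep at $v=\sqrt Q$.

## V. Discussion and conclusion

We have shown that the $Q^{-1/2}$ slowing-down seen in Ref. [5] is of the largest order that the Sweeny algorithm can exhibit for $Q\le1$. No choice of observable, graph or bond weights produces a larger exponent. In particular, Eqs. (4) and (5) hold for every realization of a random-bond model, however broad the disorder. The improved Sweeny-Kawasaki method removes the slowing-down on every graph, and Algorithm 1 does so for unequal weights as well.

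Our bounds count updates, so the cost of connectivity checks and of maintaining the bond lists must be added. The constants in Eq. (5) and in the half-face lower bound are crude. For equal weights, Ref. [9] has one logarithm of $m$ fewer than Eq. (5), and we do not know whether that logarithm can be removed in general. We also do not know whether the factor of two between Eqs. (4) and (8) is needed. Finally, we have not addressed the $L^{3/2}$ law for the unimproved Kawasaki algorithm, or the crossover of the improved Sweeny algorithm used alone, both reported in Ref. [5].

## Appendix: Variance of the number of half faces

Choose $\lfloor L/3\rfloor^2\ge m/50$ disjoint blocks of $3\times3$ sites. Each block has a ring of eight bonds, and four spokes meeting at its center. Call a block *good* if exactly seven ring bonds and exactly one spoke are occupied. There are $32$ good patterns, and each is a spanning tree of the block.

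We first bound the probability that a block is good, uniformly in $Q\le v\le1$. Let $E^+$ be the set of at most $24$ bonds with an endpoint in the block, and condition on the configuration $A_0$ outside $E^+$. The weight of $X\subseteq E^+$ is proportional to

$$(Q/v)^{k(A_0\cup X)}\;v^{\,|X|+k(A_0\cup X)} ,$$

where both bases are at most $1$.

Start from a good pattern, and add external-perimeter bonds of $E^+$ one at a time until none remains. No further bond inside the block is added, because the block is already connected. The resulting $X$ minimizes $k(A_0\cup X)$. The nine sites are isolated in $A_0$, so every bond of $X$ has merged two clusters. Hence $|X|+k(A_0\cup X)$ also takes its minimum value, $k(A_0)$.

Thus $X$ has maximal weight, and its conditional probability is at least $2^{-24}$. Different good patterns give different sets $X$, so the block is good with probability at least $2^{-19}$.

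Next, condition on which blocks are good and on all bonds except the spokes of the good blocks. The center of a good block is a leaf, so the direction of its spoke does not affect the weight. These directions are therefore independent and uniform, and each affects only the four faces of its own block.

Three of these faces contain two adjacent occupied ring bonds, and are never half faces. The fourth contains one occupied ring bond, and is a half face for exactly one of the four directions. Each good block therefore contributes $3/16$ to the conditional variance, and

$${\rm var}(\mathcal N_{\rm HF})\ge\frac3{16}\cdot2^{-19}\cdot\frac m{50}.$$

One may thus take $c=10^{-9}$ in Sec. II.

## References

[1] F. Y. Wu, Rev. Mod. Phys. **54**, 235 (1982).

[2] C. M. Fortuin and P. W. Kasteleyn, Physica **57**, 536 (1972).

[3] M. Sweeny, Phys. Rev. B **27**, 4445 (1983).

[4] Y. Deng, T. M. Garoni, and A. D. Sokal, Phys. Rev. Lett. **98**, 230602 (2007).

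[5] Z. Peng, E. M. Elçi, Y. Deng, and H. Hu, *Sweeny dynamics for the random-cluster model with small Q*, arXiv:2308.00254.

[6] N. Anari, K. Liu, S. Oveis Gharan, and C. Vinzant, *Log-concave polynomials II*, Proc. STOC 2019, p. 1.

[7] P. Brändén and J. Huh, Ann. of Math. **192**, 821 (2020).

[8] X. Chen, H. Guo, X. Zhang, and Z. Zou, *Near-linear time samplers for matroid independent sets with applications*, arXiv:2308.09683.

[9] X. Chen, Z. Chen, Z. Chen, Y. Yin, and X. Zhang, *Rapid mixing on random regular graphs beyond uniqueness*, arXiv:2504.03406.

[10] A.-S. Boudou, P. Caputo, P. Dai Pra, and G. Posta, J. Funct. Anal. **232**, 222 (2006).

[11] A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, and L. Schiller, *A simple proof of rapid mixing on random regular graphs beyond uniqueness*, arXiv:2606.27545.

[12] Z. Chen and S. Wang, *High-dimensional ultra-log-concave distributions*, arXiv:2609.23994.

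[13] J. Leake and A. Li, *Beyond the Bochner method: Optimal spectral gaps for block dynamics of spin systems like the O(N) model*, arXiv:2611.05228.

[14] X. Chen and K. Liu, *An FPRAS for counting common bases of two matroids*, arXiv:2610.06724.

[15] F.-Y. Wang, J. Funct. Anal. **170**, 219 (2000).

[16] S. Goel, R. Montenegro, and P. Tetali, Electron. J. Probab. **11**, 1 (2006).

[17] M. Ledoux, Ann. Sci. École Norm. Sup. **28**, 435 (1995).

[18] N. Anari, *Sampling directed Eulerian tours in $\widetilde O(m^{3/2})$ time*, arXiv:2605.29566.

[19] D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed. (AMS, 2017), Sec. 4.4.

[20] A. B. Bortz, M. H. Kalos, and J. L. Lebowitz, J. Comput. Phys. **17**, 10 (1975).
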